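# A short proof of the Borodin–Petrov moment formula for the higher spin six vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Petrov expressed the joint $q$-moments of the height function of the inhomogeneous stochastic higher spin six vertex model as a contour integral. We prove their formula in full generality, directly from the definition of the model. Every polynomial in the variables $q^{h}$ along a column reduces to a combination of products of *distinct* linear forms, and the conditional expectation of such a product factorizes. So the recursion for the first moment is the only recursion needed. The proof uses only conditioning, division by a quadratic, and the residue theorem.

## 1. The theorem

**The model.** Fix $0<q<1$ and parameters $u_y>0$, $\xi_x>0$, $s_x\in(-1,0)$ for $x,y\ge1$. Up-right paths travel in $\mathbb Z_{\ge1}^2$. One path enters each row from the left, and none enters from below.

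Suppose that $m\ge0$ paths enter the vertex $(x,y)$ from below and $\eta\in\{0,1\}$ from the left. Then $\eta'\in\{0,1\}$ paths leave to the right and $m+\eta-\eta'$ leave upwards, where

$$
\mathbb P(\eta'=1)=\frac{(q^m-1)s_x\xi_xu_y}{1-s_x\xi_xu_y}\ \ \text{ if }\eta=0,
\qquad
\mathbb P(\eta'=1)=\frac{q^ms_x^2-s_x\xi_xu_y}{1-s_x\xi_xu_y}\ \ \text{ if }\eta=1. \tag{1}
$$

The probability of a configuration in a rectangle with corner $(1,1)$ is the product of its vertex probabilities. We may therefore sample column by column, each column from bottom to top.

For $x\ge1$ and $y\ge0$, the *height* $h(x,y)$ is the number of paths that enter column $x$ from the left in rows $1,\dots,y$. These are the paths that pass through or to the right of $(x,y)$. In particular, $h(x,0)=0$ and $h(1,y)=y$.

**The integral.** Put $a_x=s_x/\xi_x$ and $b_x=1/(s_x\xi_x)$, and define

$$
g_k(w)=\frac{1-qu_kw}{1-u_kw},\qquad
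\phi_{x,y}(w)=\prod_{j=1}^{x-1}\frac{\xi_j-s_jw}{\xi_j-s_j^{-1}w}\prod_{k=1}^{y}g_k(w)
=\prod_{j=1}^{x-1}\frac{1-a_jw}{1-b_jw}\prod_{k=1}^{y}g_k(w).
$$

Each instance of the theorem involves finitely many rows and columns, and we consider only those. Assume that $u_i\ne qu_j$ for all $i,j$.

Let $D$ be a finite union of small disjoint closed discs whose interior contains all the points $1/u_k$. We require that $D$ avoid $qD$, the origin, and the points $1/b_j$. Choose radii with $0<\rho_i<q\rho_{i+1}$, so small that the disc $|w|\le\rho_\ell$ avoids $qD$ and the points $1/b_j$. It then also avoids $D$ and $q^{-1}D$. Set

$$C_i=\partial D\cup\{|w|=\rho_i\},\qquad i=1,\dots,\ell,$$

with all circles positively oriented. With the radii in geometric progression, these are the contours of [BP, Definitions 8.12 and 9.4]. For $i<j$, the contour $qC_j$ lies outside $C_i$.

For rational functions $f_i$ whose finite poles are among the points $1/u_k$ and $1/b_j$, define the multilinear form

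$$
\langle f_1,\dots,f_\ell\rangle=\oint_{C_1}\!\!\cdots\oint_{C_\ell}\ \prod_{i<j}\frac{q\,(w_i-w_j)}{w_i-qw_j}\ \prod_{i=1}^{\ell}f_i(w_i)\frac{dw_i}{2\pi\mathrm i\,w_i}.
$$

The empty bracket equals $1$. By Cauchy's theorem, the bracket does not depend on the choice of the radii.

**Theorem.** *If $x_1\ge\dots\ge x_\ell\ge1$ and $0\le y_1\le\dots\le y_\ell$, then*

$$
\mathbb E\prod_{i=1}^{\ell}q^{h(x_i,y_i)}=\langle\phi_{x_1,y_1},\dots,\phi_{x_\ell,y_\ell}\rangle. \tag{2}
$$

The case $y_1=\dots=y_\ell$ is the main theorem of Borodin and Petrov [BP, Theorem 9.8]. Their prefactor $q^{\ell(\ell-1)/2}$ is absorbed in our product over $i<j$. They also impose uniform inequalities on $\xi_j^{-1}|s_j|^{\pm1}$, which we do not need.

## 2. Earlier proofs, and what is new

The proof in [BP] uses the Yang–Baxter equation, Cauchy identities and symmetrization formulas for a family of symmetric rational functions, and their orthogonality. For a version of the model with identical columns, Corwin and Petrov [CP] had obtained such formulas by Markov duality. Orr and Petrov [OP], and Bufetov, Mucciconi and Petrov [BMP], later derived moment formulas by applying difference operators to the associated symmetric functions.

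The most direct earlier proof that I know is due to Bufetov and Korotkikh [BK]; see also [K]. Their theorem concerns coloured models and contains (2) as its one-colour case. With one colour their Hecke algebra formalism can be dropped, but three steps remain besides the boundary conditions:

1. They prove a *local relation* for the six vertex model, which describes how one vertex changes a moment with an arbitrary number of coinciding points.
2. They prove that the integrals satisfy the same many-point relation.
3. They pass from the six vertex model to general spin by fusion.

**What is new here is the proof, which removes these three steps.** We need only the one-point relation, and for every spin this is just a rewriting of (1). Two observations make it sufficient:

- The one-point relations in distinct rows can be multiplied together (Lemma 1).
- These products span all polynomial observables of a column, because a horizontal edge carries at most one path (Lemma 2).

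Several ideas are borrowed. The one-point relation is the "four point relation" of Borodin and Gorin [BG, Theorem 3.1], extended to higher spin by Lin [L]. The antisymmetry argument in Lemma 3(b) is the standard way to check two-body conditions, as in [BCS]. The plan of matching linear relations for points along a down-right path follows [BK]. No result from these papers is assumed below.

## 3. The proof

Write $Z_{x,y}=q^{h(x,y)}$, and form the sequences $Z_x=(Z_{x,0},Z_{x,1},\dots)$ and $\phi_x=(\phi_{x,0},\phi_{x,1},\dots)$. For a sequence $z=(z_0,z_1,\dots)$, a row $k\ge1$ and a number $c$, put

$$
L_k^c(z)=\frac{(c-u_k)z_k-(c-qu_k)z_{k-1}}{q-1},\qquad
Q_k(z)=(z_k-z_{k-1})(z_k-qz_{k-1}).
$$

Since $h(x,0)=0$ and $h(x,k)-h(x,k-1)\in\{0,1\}$, we always have

$$Z_{x,0}=1,\qquad Q_k(Z_x)=0. \tag{3}$$

Let $\mathcal F_x$ be the $\sigma$-algebra generated by the columns $1,\dots,x-1$. It determines $Z_1,\dots,Z_x$.

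**Lemma 1 (crossing one column).** *For every row $k$ and every finite set $S$ of rows,*

$$
L_k^{b_x}(\phi_{x+1})=L_k^{a_x}(\phi_x),
\qquad
\mathbb E\Big[\prod_{k\in S}L_k^{b_x}(Z_{x+1})\ \Big|\ \mathcal F_x\Big]=\prod_{k\in S}L_k^{a_x}(Z_x).
$$

*Proof.* Write $a,b,u$ for $a_x,b_x,u_k$. From $\phi_{x,k}=g_k\phi_{x,k-1}$ we get

$$L_k^c(\phi_x)=\frac{u\,(1-cw)}{1-uw}\,\phi_{x,k-1}.$$

The first identity follows, because $(1-bw)\phi_{x+1,k-1}=(1-aw)\phi_{x,k-1}$.

Let $m,\eta,\eta'$ be the occupation numbers at the vertex $(x,k)$, as in (1). Then $Z_{x,k}=q^\eta Z_{x,k-1}$ and $Z_{x+1,k}=q^{\eta'}Z_{x+1,k-1}$. Since $\eta,\eta'\in\{0,1\}$, this gives

$$
L_k^a(Z_x)=Z_{x,k-1}\big(u+(a-u)\eta\big),\qquad
L_k^b(Z_{x+1})=Z_{x+1,k-1}\big(u+(b-u)\eta'\big).
$$

The rule (1) says exactly that

$$u+(b-u)\,\mathbb P(\eta'=1)=q^m\big(u+(a-u)\eta\big).$$

Conservation of paths in column $x$ below row $k$ gives $q^mZ_{x+1,k-1}=Z_{x,k-1}$. Hence

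$$\mathbb E\big[L_k^b(Z_{x+1})\ \big|\ \text{all vertices sampled before }(x,k)\big]=L_k^a(Z_x). \tag{4}$$

Apply (4) to the largest $k\in S$. The other factors of the product are determined before $(x,k)$ is sampled, so $L_k^b(Z_{x+1})$ may be replaced by $L_k^a(Z_x)$. The new factor is $\mathcal F_x$-measurable, so it comes out of the conditional expectation. Repeat with the remaining elements of $S$. ∎

**Lemma 2 (the products span).** *Let $b\notin\{u_1,\dots,u_n\}$. Modulo the ideal generated by $z_0-1,Q_1,\dots,Q_n$, every polynomial in $z_0,\dots,z_n$ is a linear combination of the products $\prod_{k\in S}L_k^b$ with $S\subseteq\{1,\dots,n\}$.*

*Proof.* For $n=0$, every polynomial is congruent to a constant. For $n\ge1$, divide by $Q_n$, which is a monic quadratic in $z_n$. The remainder has degree at most one in $z_n$. The coefficient of $z_n$ in $L_n^b$ is nonzero, so the remainder equals $A+BL_n^b$ for some polynomials $A,B$ in $z_0,\dots,z_{n-1}$. Apply induction to $A$ and $B$. ∎

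The next lemma says that the integral obeys the two relations (3) and has the correct values in the first column.

**Lemma 3 (the integral).**

(a) $\langle\phi_{x,0},f_2,\dots,f_\ell\rangle=\langle f_2,\dots,f_\ell\rangle$.

(b) *In any two adjacent slots, with the other entries fixed,*

$$
\langle\dots,\phi_{x,k},\phi_{x,k},\dots\rangle-(1+q)\langle\dots,\phi_{x,k-1},\phi_{x,k},\dots\rangle+q\langle\dots,\phi_{x,k-1},\phi_{x,k-1},\dots\rangle=0.
$$

(c) *If $0\le y_1\le\dots\le y_\ell$, then* $\langle\phi_{1,y_1},\dots,\phi_{1,y_\ell}\rangle=q^{y_1+\dots+y_\ell}$.

*Proof.* (a) The points $qw_j$ with $j>1$ lie outside $C_1$, as do the poles of $\phi_{x,0}$. So the only pole in $w_1$ inside $C_1$ is at $0$. There $\phi_{x,0}$ and all the factors $q(w_1-w_j)/(w_1-qw_j)$ equal $1$.

(b) Let the slots be $i$ and $i+1$, and write $v=w_i$, $w=w_{i+1}$. The three integrals combine into one, in which these two slots contribute $\phi_{x,k-1}(v)\phi_{x,k-1}(w)$ times

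$$
g_k(v)g_k(w)-(1+q)g_k(w)+q=\frac{(1-q)u_k\,(v-qw)}{(1-u_kv)(1-u_kw)}.
$$

This cancels the denominator $v-qw$. The integrand becomes $v-w$ times a function symmetric in $v$ and $w$.

The remaining cross factors have their poles in $v$ at $w_j/q$ for $j<i$ and at $qw_j$ for $j>i+1$. None of these lies in the annulus $\rho_i\le|v|\le\rho_{i+1}$. So we may deform $C_i$ to $C_{i+1}$, and the integral then vanishes by antisymmetry.

(c) For a set $A$ of rows put $G_A=\prod_{k\in A}g_k$. We show by induction on $\ell$ that

$$\langle G_{A_1},\dots,G_{A_\ell}\rangle=q^{|A_1|+\dots+|A_\ell|}\qquad\text{whenever }A_1\subseteq\dots\subseteq A_\ell .$$

The case $\ell=0$ is trivial. With the contours fixed, the integral is continuous in the $u_k$, so we may assume that they are distinct.

Integrate over $w_1$. The poles inside $C_1$ are exactly the finite poles of $G_{A_1}(w_1)/w_1$, and they are simple.

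- At $w_1=0$, each factor $q(w_1-w_j)/(w_1-qw_j)$ equals $1$.
- At $w_1=1/u_k$ with $k\in A_1$, this factor equals $q/g_k(w_j)$. It turns $G_{A_j}$ into $q\,G_{A_j\setminus\{k\}}$.

In both cases the remaining integral is $q^{|A_2|+\dots+|A_\ell|}$, by induction. The residues of $G_{A_1}(w)/w$ at its finite poles add up to $G_{A_1}(\infty)=q^{|A_1|}$. ∎

**Proof of the theorem.** We use induction on $x_1$, for all $\ell$ at once. The case $\ell=0$ is trivial. The case $x_1=1$ is Lemma 3(c), since $h(1,y)=y$.

Now let $x_1=x+1$ with $x\ge1$. Let $t$ be the last index with $x_t=x+1$, and put $n=y_t$. The points with $i>t$ satisfy $x_i\le x$ and $y_i\ge n$, and we keep them fixed. Put

$$W=\prod_{i>t}Z_{x_i,y_i},\qquad \Psi=(\phi_{x_{t+1},y_{t+1}},\dots,\phi_{x_\ell,y_\ell}).$$

Define a linear functional $\Delta$ on polynomials in $z_0,\dots,z_n$ by its values on monomials:

$$
\Delta(z_{k_1}\cdots z_{k_r})=\mathbb E\big[Z_{x+1,k_1}\cdots Z_{x+1,k_r}W\big]-\langle\phi_{x+1,k_1},\dots,\phi_{x+1,k_r},\Psi\rangle,
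$$

where $r\ge0$ and $k_1\le\dots\le k_r$. Formula (2) says that $\Delta(z_{y_1}\cdots z_{y_t})=0$. We show that $\Delta$ vanishes identically.

*First, $\Delta$ vanishes on the ideal of Lemma 2.* Let $M$ be a monomial. Then $\Delta((z_0-1)M)=0$ by (3) and Lemma 3(a). For $Q_kM$, insert each term of

$$Q_k=z_kz_k-(1+q)z_{k-1}z_k+qz_{k-1}z_{k-1}$$

between the variables of $M$ with index at most $k-1$ and those with index at least $k$. The indices stay in weakly increasing order, so $\Delta(Q_kM)=0$ by (3) and Lemma 3(b).

*Second, $\Delta$ vanishes on the products of Lemma 2 with $b=b_x$.* Let $1\le k_1<\dots<k_r\le n$. The form $L_k^c$ involves only $z_{k-1}$ and $z_k$. So every term in the expansion of $L^c_{k_1}\cdots L^c_{k_r}$ already has weakly increasing indices. By multilinearity, and then by Lemma 1 and the $\mathcal F_x$-measurability of $W$,

$$
\begin{aligned}
\Delta\big(L^{b_x}_{k_1}\cdots L^{b_x}_{k_r}\big)
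&=\mathbb E\Big[W\prod_{i=1}^rL^{b_x}_{k_i}(Z_{x+1})\Big]-\big\langle L^{b_x}_{k_1}(\phi_{x+1}),\dots,L^{b_x}_{k_r}(\phi_{x+1}),\Psi\big\rangle\\
&=\mathbb E\Big[W\prod_{i=1}^rL^{a_x}_{k_i}(Z_{x})\Big]-\big\langle L^{a_x}_{k_1}(\phi_{x}),\dots,L^{a_x}_{k_r}(\phi_{x}),\Psi\big\rangle .
\end{aligned}
$$

Expand the last line. Each term is a multiple of the difference between the two sides of (2), for points that are ordered as in the theorem and lie in columns at most $x$. Each term is therefore zero by the induction hypothesis.

Since $b_x<0<u_k$, Lemma 2 applies and gives $\Delta=0$. ∎

**Remark.** The signs of $s_x$ and $\xi_x$ were used only to make (1) a probability and to ensure $b_x\ne u_y$. The same proof works for all nonzero complex $s_x,\xi_x$ with $s_x\xi_xu_y\ne1$, if expectations are read as finite weighted sums. In particular, it covers the stochastic six vertex model, $s_x^2=q^{-1}$, without analytic continuation.
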